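\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hs}[1]{\lVert #1\rVert_{\rm HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\bu}{\mathbf u}
\allowdisplaybreaks

\title{The central limit problem\\ for stochastic evolution equations}
\author{Claude}
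\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when discrete approximations of a semilinear evolution equation in a Hilbert space, driven by independent and identically distributed cylindrical random variables, converge in law. They converge for all Lipschitz coefficients if and only if every one-dimensional projection of the accumulated noise converges. The limits are exactly the solutions of equations driven by cylindrical L\'evy processes. Neither moments nor uniform tightness are assumed, the semigroup is arbitrary, and the diffusion coefficient need not be Hilbert--Schmidt. For Hilbert--Schmidt coefficients the convergence holds in the Skorokhod topology. We also treat summands that are not identically distributed and, for compact semigroups, continuous coefficients. As an application we find all diffusive scaling limits of a non-degenerate nonlinear heat equation on the discrete circle with i.i.d.\ noise, together with their domains of attraction.
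\end{abstract}

\noindent\textbf{\textit{AMS 2020 subject classification:}} 60H15, 60F17, 60G51, 60G20, 47D06.

\section{Introduction}

A stochastic partial differential equation is often meant to describe a system that receives a large number of independent random impulses. For sums of real-valued impulses, the solution of the central limit problem \cite{GK} says which idealisations are legitimate: the possible limits are the infinitely divisible laws, and each has an explicit criterion for convergence. In infinite dimensions the natural candidates are the cylindrical L\'evy processes studied by Applebaum and Riedle \cite{AR}. Building on the integration theory of \cite{JR,BR}, Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR} recently proved that
\begin{equation}\label{eq.spde}
 \mathrm dX(t)=\big(AX(t)+F(X(t))\big)\d t+G(X(t))\d L(t),\qquad X(0)=x,
\end{equation}
is well posed for every cylindrical L\'evy process $L$, provided that $A$ generates a contraction semigroup, $F$ is Lipschitz, and $G$ is Lipschitz with values in the Hilbert--Schmidt operators. It is then natural to ask which discrete systems these equations describe, and whether other limits can occur.

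There are two obstacles. The first is that cylindrical noises converge only after they have been tested against a fixed vector, whereas the equation tests them against vectors that depend on the solution. The stability theorems of Jakubowski, M\'emin and Pag\`es \cite{JMP}, S\l omi\'nski \cite{Sl}, and Kurtz and Protter \cite{KP1} control this dependence by a uniform tightness condition. It remains a hypothesis in the infinite-dimensional theory of \cite{KP2}, and Kosmala and Riedle \cite[Sec.~4.1]{KR} left its counterpart for cylindrical L\'evy noise to future work. The second obstacle is that mild solutions are in general not semimartingales, and the usual estimates for stochastic convolutions require moments.

In this paper we solve the central limit problem for \eqref{eq.spde}. Let $\xi_{n,1},\dots,\xi_{n,n}$ be i.i.d.\ cylindrical random variables on a Hilbert space $U$, let $R_n$ be operators whose powers approximate the semigroup, and put
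\[
 X_{n,k}=R_n\big(X_{n,k-1}+\tfrac1nF(X_{n,k-1})\big)+R_nG(X_{n,k-1})\xi_{n,k}.
\]
Theorem~\ref{th.main} shows that such schemes converge in law, for all convergent families of Lipschitz coefficients, if and only if
\begin{equation}\label{eq.scalar}
 \xi_{n,1}u+\dots+\xi_{n,n}u\quad\text{converges in law for every }u\in U.
\end{equation}
The limit then solves \eqref{eq.spde} for a cylindrical L\'evy process $L$, and every $L$ occurs. Condition \eqref{eq.scalar} concerns real random variables at a single time and involves no uniformity in $u$, so it can be checked by the classical criteria. The semigroup need not be contractive, compact or analytic. The coefficient $G$ may be as singular as in the Gaussian theory of Da Prato and Zabczyk \cite{DZ}, which allows space-time white noise in one space dimension. If the summands are independent but not identically distributed, convergence of the projected partial sums is no longer sufficient, even for a linear equation (Example~\ref{ex.haar}). Theorem~\ref{th.volterra} shows that it suffices to test against functions in $L^2(0,1;U)$, and that this is also necessary in the class of Volterra equations.

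Earlier limit theorems treat particular limits or particular equations. Gaussian limits for the nonlinear heat equation were obtained by Joseph \cite{Jo} for lattice noise, and by Chong and Delerue \cite{CD}, who found a necessary and sufficient condition for L\'evy white noises of finite variance; see also Di Nunno and Zhang \cite{DNZ}. For the linear multiplicative heat equation, chaos expansions give the Gaussian limit of Alberts, Khanin and Quastel \cite{AKQ} and the stable limits of Berger and Lacoin \cite{BL} and Gomez \cite{Go}. Fonseca-Mora \cite{FM} considers additive noise in the dual of a nuclear space, and Criens \cite{Cr} proves limit theorems for cylindrical martingale problems. Some of these works cover domains, dimensions or topologies that we do not. For the nonlinear heat equation on the circle, our Theorem~\ref{th.heat} covers all i.i.d.\ arrays and all infinitely divisible limits, and its condition is necessary even for a single equation with a bounded non-degenerate coefficient.

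Our method differs from the Euler--Peano construction of \cite{BCJR}. We show that convergence of the scalar sums forces a uniform It\^o inequality, which holds after multiplying the probability measure by a weight close to one (Theorem~\ref{th.ito}). The weight is found by a Baire category argument followed by a minimax argument. This idea comes from the factorisation theorems of Nikishin \cite{Ni} and Maurey \cite{Ma}; see Bichteler \cite{Bi} for its use with integrators. What matters here is that the weight is a product over the time steps. It therefore preserves independence, and the same weight appears on both sides of the inequality, so that the inequality can be iterated. For convergence of paths we add a maximal inequality, proved by the bisection method of Chentsov and Billingsley \cite{Bil}.

Section~2 introduces a class of noises that contains both random walks and cylindrical L\'evy processes, and constructs the weights. Section~3 deals with stochastic integrals and convolutions and their convergence. The limit theorems are stated and proved in Section~4, and applied to the heat equation in Section~5.

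\section{Cylindrical noise with independent increments}

Let $U$ and $H$ be non-zero real separable Hilbert spaces. We write $L_2(U,H)$ for the Hilbert--Schmidt operators, $\hs{\cdot}$ for their norm, and $u\otimes v$ for the operator $\ip{u}{\cdot}v$. Time runs over $[0,1]$, and $|f|_2$ is the $L^2(0,1)$-norm of a function with values in a Hilbert space. Probability spaces are complete, and filtrations contain all null sets.

A \emph{cylindrical random variable} on a separable Hilbert space $V$ is a continuous linear map $Z\colon V\to L^0(\Omega;\R)$. A \emph{copy} of $Z$ is one with the same finite-dimensional distributions. A family of such maps, possibly on different probability spaces, is \emph{equicontinuous} if $\sup_ZE[|Zf|\wedge1]\to0$ as $f\to0$. In that case, for every $\eta>0$ there is $\kappa>0$ such that all members satisfy
\begin{equation}\label{eq.equi}
 \big|1-E[e^{iZf}]\big|\le\eta+\kappa\norm{f}^2\qquad\text{for all }f\in V.
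\end{equation}

\begin{lemma}\label{le.baire}
Let $Z_n$ be cylindrical random variables on $V$ such that $(Z_nf)$ is tight for every $f$. Then $(Z_n)$ is equicontinuous, and along some subsequence $Z_nf$ converges in law for all $f$. If $Z_nf$ converges in law for all $f$, then one probability space carries copies of the $Z_n$ and a cylindrical random variable $Z$ such that $Z_nf\to Zf$ in probability for all $f$.
\end{lemma}

\begin{proof}
The function $p(f)=\sup_nE[|Z_nf|\wedge1]$ is even, subadditive and lower semicontinuous, and $p(f/m)\to0$ as $m\to\infty$. For $\epsilon>0$, one of the closed sets $\{f:p(f/m)\le\epsilon\}$ has an interior point by Baire's theorem. Taking differences gives $p\le2\epsilon$ near the origin, which is equicontinuity.

Let $(e_j)$ be an orthonormal basis. The random sequences $(Z_ne_j)_j$ are tight in the product topology. Under the last hypothesis they converge in law, by the Cram\'er--Wold theorem. Along any sequence converging in law, Skorokhod's theorem gives almost surely convergent copies. These define the $Z_n$ and $Z$ on the span of the basis. Since $p$ is continuous at the origin, the maps and their convergence extend to $V$.
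\end{proof}

A \emph{mesh} is a number $h\in\{0,1,\frac12,\frac13,\dots\}$. Its grid is $\T_h=\{0,h,2h,\dots\}$ if $h>0$, and $\T_0=[0,\infty)$. Let $\fl t$ and $\ce t$ be the nearest grid points with $\fl t\le t\le\ce t$; a subscript $n$ indicates the mesh $h_n$. For $h>0$, the intervals $[(k-1)h,kh)$ are called cells, and $\Pi_hf$ is obtained by averaging $f$ over each cell. We put $\Pi_0f=f$.

\begin{definition}
A \emph{noise of mesh $h$} for a filtration $(\F_t)$ with $\F_t=\F_{\fl t}$ is a cylindrical random variable $\Xi$ on $L^2(0,1;U)$ such that $\Xi=\Xi\,\Pi_h$ and, for every $t\in\T_h\cap[0,1]$, the variables $\Xi(\1_{[0,t)}f)$ are $\F_t$-measurable and the family $(\Xi(\1_{[t,1]}f))_f$ is independent of $\F_t$. We put $L(t)u=\Xi(\1_{[0,\fl t)}u)$. The noise is \emph{homogeneous} if $L$ has stationary increments on the grid.
\end{definition}

If no filtration is specified, we use the one generated by $L$. A noise of mesh $h=1/N$ amounts to independent cylindrical random variables $\xi_k=L(kh)-L((k-1)h)$ on $U$, for $k=1,\dots,N$. It is homogeneous if they are identically distributed, and then we define its \emph{symbol} by $\psi(u)=h^{-1}(E[e^{i\xi_1u}]-1)$. For a homogeneous noise of mesh $0$, $L$ is a cylindrical L\'evy process, that is, $(Lu_1,\dots,Lu_r)$ is a L\'evy process for all $u_1,\dots,u_r\in U$. The symbol of a cylindrical L\'evy process is defined by $E[e^{iL(t)u}]=e^{t\psi(u)}$.

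Symbols are continuous and satisfy
\begin{equation}\label{eq.symbol}
 |\psi(u+v)-\psi(u)-\psi(v)|\le2|\psi(u)|^{1/2}|\psi(v)|^{1/2}.
\end{equation}
For $h>0$ this is the Cauchy--Schwarz inequality for $E[(e^{i\xi_1u}-1)(e^{i\xi_1v}-1)]$, and the case $h=0$ follows by taking a limit. Hence $|\psi|^{1/2}$ is subadditive, and for every $\delta>0$,
\begin{equation}\label{eq.growth}
 |\psi(u)|\le2\big(1+\delta^{-2}\norm u^2\big)\sup_{\norm v\le\delta}|\psi(v)|.
\end{equation}
Every cylindrical L\'evy process arises from a noise of mesh $0$. Indeed, the integral $\Xi f$ of a step function satisfies $E[e^{i\Xi f}]=\exp\int_0^1\psi(f(s))\d s$, and by \eqref{eq.growth} the map $\Xi$ and this formula extend to $L^2(0,1;U)$.

\begin{lemma}\label{le.iid}
Let $\Xi_n$ be homogeneous noises of mesh $h_n\to0$ such that $L_n(1)u$ converges in law for every $u\in U$. Then their symbols $\psi_n$ converge, uniformly on compact sets, to a continuous function $\psi$. For every $f\in L^2(0,1;U)$, the sequence $\Xi_nf$ converges in law and
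\[
 \lim_{n\to\infty}E[e^{i\Xi_nf}]=\exp\int_0^1\psi(f(s))\d s.
\]
\end{lemma}

\begin{proof}
The function $\chi_n(u)=E[e^{iL_n(1)u}]$ equals $(1+h_n\psi_n(u))^{1/h_n}$, or $e^{\psi_n(u)}$ if $h_n=0$. Let $\eta\le1/2$. By Lemma~\ref{le.baire}, there is a ball around $0$ on which $|\chi_n-1|\le\eta$ for all $n$. By continuity, on this ball $1+h_n\psi_n=\exp(h_n\log\chi_n)$, or $\psi_n=\log\chi_n$ if $h_n=0$, with the principal logarithm. Thus $|\psi_n|\le4\eta$ there.

By \eqref{eq.symbol} and \eqref{eq.growth}, the $\psi_n$ are equicontinuous and bounded by a fixed multiple of $1+\norm u^2$. Any subsequential limit $\psi$ given by the Arzel\`a--Ascoli theorem is continuous and satisfies $\psi(0)=0$ and $e^\psi=\lim\chi_n$. These properties determine $\psi$, so the whole sequence converges.

Since $\Pi_{h_n}f\to f$ in $L^2$, it follows that $\psi_n(\Pi_{h_n}f)\to\psi(f)$ in $L^1(0,1)$. This settles the indices with $h_n=0$. For the others, $E[e^{i\Xi_nf}]=\prod_k(1+z_{n,k})$, where $z_{n,k}$ is the integral of $\psi_n(\Pi_{h_n}f)$ over the $k$th cell. Here $\max_k|z_{n,k}|\to0$, the sums $\sum_k|z_{n,k}|$ are bounded, and $\sum_kz_{n,k}\to\int_0^1\psi(f)\d s$. This gives the stated limit. Applying it to multiples of $f$, we obtain convergence in law from L\'evy's continuity theorem.
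\end{proof}

We write $\Xi_n\to\Xi$ if these noises are defined on one probability space, $h_n\to0$, $\Xi$ has mesh $0$, and $\Xi_nf\to\Xi f$ in probability for all $f$. \emph{Each noise keeps its own filtration.} By Lemma~\ref{le.baire}, the noises then form an equicontinuous family, so that $\Xi_nf_n\to\Xi f$ whenever $f_n\to f$.

If $h_n\to0$ and $\Xi_nf$ converges in law for all $f$, then there are copies with $\Xi_n\to\Xi$. We only have to check that the limit in Lemma~\ref{le.baire} is a noise. This holds because its restrictions to $[0,t)$ and $[t,1]$ are limits of the independent restrictions of $\Xi_n$ to $[0,\fl t_n)$ and $[\fl t_n,1]$.

The next result is the source of all uniform estimates in the paper.

\begin{proposition}\label{pro.weight}
Let $\mathcal N$ be an equicontinuous family of noises of positive mesh, and let $\epsilon\in(0,\frac12]$. There is a constant $c$ with the following property. For every $\Xi\in\mathcal N$, with mesh $h=1/N$, there are vectors $m_1,\dots,m_N\in U$ and a random variable $0\le\Phi\le1$ with $E[\Phi]\ge1-\epsilon$, such that under the probability $Q=\Phi P/E[\Phi]$ each $\xi_k$ is independent of $\F_{(k-1)h}$, and
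\[
 E_Q[\xi_ku]=\ip{m_k}{u},\qquad E_Q[(\xi_ku)^2]\le ch\norm u^2\quad(u\in U),\qquad\sum_{k=1}^N\norm{m_k}^2\le ch.
\]
\end{proposition}

\begin{proof}
(Step 2 adapts the separation argument behind the Nikishin--Maurey theorem.) Put $\eta=\epsilon/12$ and take $\kappa$ from \eqref{eq.equi}. For a finite list $\bu=(u_i)$ in $U$, write $\norm\bu^2=\sum_i\norm{u_i}^2$ and $q_k(\bu)=\sum_i(\xi_ku_i)^2$.

\textit{Step 1:} We claim that all lists $\bu_k=(u_{k,i})_i$ satisfy
\begin{equation}\label{eq.step1}
 \sum_{k=1}^NE[q_k(\bu_k)\wedge1]\le\epsilon+12\kappa s,\qquad\text{where }s=h\sum_{k=1}^N\norm{\bu_k}^2.
\end{equation}
Let $\gamma_{k,i}$ be independent standard Gaussian variables on an auxiliary space, and let $f$ equal $\sum_i\gamma_{k,i}u_{k,i}$ on the $k$th cell. Averaging \eqref{eq.equi} over $\gamma$ and using the independence of the $\xi_k$, we get
\[
 1-\prod_{k=1}^NE\big[e^{-q_k(\bu_k)/2}\big]\le\eta+\kappa s.
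\]
If $\kappa s\le\eta$, then $\sum_kE[1-e^{-q_k(\bu_k)/2}]\le-\log(1-2\eta)\le4\eta$. As $q\wedge1\le3(1-e^{-q/2})$, the left side of \eqref{eq.step1} is at most $\epsilon$. If $\lambda=\kappa s/\eta>1$, we apply this to the lists $\lambda^{-1/2}\bu_k$ and obtain the bound $\lambda\epsilon=12\kappa s$. This proves \eqref{eq.step1}. Consequently, the non-negative numbers
\[
 c_k=\sup_\bu\Big(E[q_k(\bu)\wedge1]-12\kappa h\norm\bu^2\Big)
\]
satisfy $\sum_kc_k\le\epsilon$.

\textit{Step 2:} Fix $k$. For a $\sigma(\xi_k)$-measurable random variable $0\le\phi\le1$, put
\[
 J(\phi,\bu)=E[\phi\,q_k(\bu)+1-\phi]-12\kappa h\norm\bu^2\in(-\infty,\infty].
\]
We show that some $\phi_k$ satisfies $J(\phi_k,\bu)\le c_k$ for all $\bu$. The sets $\{\phi:J(\phi,\bu)\le c_k+\delta\}$ are convex and, by Fatou's lemma, closed in $L^2(P)$. They are therefore weakly compact, and it suffices to show that they have a common point for given $\delta>0$ and given lists $\bu^1,\dots,\bu^r$.

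Suppose that they do not. The vectors $(J(\phi,\bu^j))_{j\le r}$ with finite entries form a non-empty convex set that misses $(-\infty,c_k+\delta)^r$. Separation gives a probability vector $(p_j)$ such that $\sum_jp_jJ(\phi,\bu^j)\ge c_k+\delta$ for all these vectors. The sum equals $J(\phi,\bu)$, where $\bu$ is the concatenation of the lists $\sqrt{p_j}\,\bu^j$. Take for $\phi$ the indicator of $\{q_k(\bu)\le1,\ \sum_jq_k(\bu^j)\le R\}$. As $R\to\infty$, $J(\phi,\bu)$ tends to $E[q_k(\bu)\wedge1]-12\kappa h\norm\bu^2\le c_k$, a contradiction.

Taking first $\bu=0$ and then large multiples of a single vector $u$, we conclude that
\[
 E[1-\phi_k]\le c_k,\qquad E[\phi_k(\xi_ku)^2]\le12\kappa h\norm u^2.
\]

\textit{Step 3:} Put $\Phi=\phi_1\cdots\phi_N$. Then $E[\Phi]\ge1-\epsilon\ge\frac12$, and so $Q\le2P$. Because $\Phi$ is a product, $\xi_k$ remains independent of $\F_{(k-1)h}$ under $Q$, and
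\[
 E_Q[(\xi_ku)^2]=E[\phi_k(\xi_ku)^2]/E[\phi_k]\le24\kappa h\norm u^2.
\]
In particular the means $m_k$ exist. By equicontinuity there is $r$, depending only on $\mathcal N$, such that $P(|\Xi f|>r)\le\frac14$ whenever $|f|_2\le1$. Let such an $f$ take the value $u_k$ on the $k$th cell. Under $Q$, the variable $\Xi f$ has mean $\sum_k\ip{m_k}{u_k}$ and variance at most $24\kappa$. It lies within $7\sqrt\kappa$ of its mean with probability greater than $\frac12$, and in $[-r,r]$ with probability at least $\frac12$. Hence $|\sum_k\ip{m_k}{u_k}|\le r+7\sqrt\kappa$ whenever $h\sum_k\norm{u_k}^2\le1$. This gives $\sum_k\norm{m_k}^2\le(r+7\sqrt\kappa)^2h$.
\end{proof}

\section{Stochastic integrals and their convergence}

Let $\Xi$ be a noise of mesh $h$. A process $Y$ is \emph{admissible} if it is jointly measurable and adapted, and $Y(t)=Y(\fl t)$. An \emph{integrand} is an admissible $L_2(U,H)$-valued process $\Psi$ with $|\Psi|_2<\infty$ a.s. It is \emph{elementary} if it is a finite sum
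\[
 \Psi=\sum_j\zeta_j\1_{[s_j,t_j)}\,u_j\otimes v_j,\qquad\text{and then}\qquad I(\Psi):=\sum_j\zeta_j\,\Xi(\1_{[s_j,t_j)}u_j)\,v_j.
\]
Here $s_j<t_j$ are grid points, which we take dyadic if $h=0$, and $\zeta_j$ is real and $\F_{s_j}$-measurable. On a finite-dimensional subspace, $\Xi$ has a version that is linear for every $\omega$. Thus $I(\Psi)$ does not depend on the representation, and it vanishes a.s.\ on $\{\Psi=0\}$.

Fix orthonormal bases of $U$ and $H$, and let $\pi_m$ be the projection of $L_2(U,H)$ onto the operators involving only the first $m$ vectors of each. Define $T_m\Psi$ to be zero on $[0,2^{-m})$ and, on every later dyadic interval of length $2^{-m}$, to be the mean of $\pi_m\Psi$ over the preceding one. The operators $T_m$ are contractions for the $L^2$- and $L^\infty$-norms in time, and they converge strongly to the identity in $L^2$. Put $\Psi^{(m)}=T_m\Psi$ if $h=0$, and $\Psi^{(m)}=\pi_m\Psi$ if $h>0$. Then $\Psi^{(m)}$ is elementary, $|\Psi^{(m)}|_2\le|\Psi|_2$, and $|\Psi^{(m)}-\Psi|_2\to0$ a.s.

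\begin{theorem}\label{th.ito}
\begin{enumerate}[\rm(a)]
\item The map $I$ has a unique linear extension to all integrands such that $I(\Psi_m)\to0$ in probability whenever $|\Psi_m|_2\to0$ in probability. It is local: $I(\Psi)=0$ a.s.\ on $\{|\Psi|_2=0\}$.
\item Let $\mathcal N$ be an equicontinuous family of noises and $\epsilon\in(0,\frac12]$. There are a constant $C$ and, for every $\Xi\in\mathcal N$, a \emph{weight} $0\le\Phi\le1$ with $E[\Phi]\ge1-\epsilon$, such that for every $H$, every integrand $\Psi$ and all $r,\delta>0$,
\begin{align}
 E\big[\Phi\norm{I(\Psi)}^2\big]&\le C\,E\big[\Phi\,|\Psi|_2^2\big],\label{eq.ito}\\
 P\big(\norm{I(\Psi)}>r\big)&\le\epsilon+C\delta^2r^{-2}+P\big(|\Psi|_2>\delta\big).\label{eq.ut}
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
For every $\Xi\in\mathcal N$ of mesh $0$, add to $\mathcal N$ the \emph{discretisations} $\Xi\,\Pi_{2^{-m}}$, with the filtration sampled on the dyadic grid. The family remains equicontinuous. We apply Proposition~\ref{pro.weight} to its members of positive mesh.

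Let $h>0$, and let $\Psi$ be bounded and elementary, with value $\Psi_k$ on the $k$th cell. The integral over that cell, denoted by $\Psi_k\xi_k$, equals $d_k+\Psi_km_k$, where the $d_k$ are martingale differences under $Q$. Expanding in a basis of $H$ and using independence, we find
\begin{equation}\label{eq.split}
 E_Q\big[\norm{d_k}^2\,\big|\,\F_{(k-1)h}\big]\le ch\hs{\Psi_k}^2,\qquad\Big(\sum_k\norm{\Psi_km_k}\Big)^2\le c\,|\Psi|_2^2.
\end{equation}
This gives \eqref{eq.ito} with $C=4c$.

Let $h=0$. A subsequence of the weights $\Phi_m$ of the discretisations converges weakly in $L^2(P)$, and we call the limit $\Phi$. For large $m$, a bounded elementary $\Psi$ is elementary for the $m$th discretisation and has the same integral. Hence $E[\Phi_m(\norm{I(\Psi)}^2\wedge R)]\le CE[\Phi_m|\Psi|_2^2]$. Letting $m\to\infty$ and then $R\to\infty$ gives \eqref{eq.ito}. For either kind of mesh, truncation and Fatou's lemma remove the assumption of boundedness.

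Write an elementary $\Psi$ on a uniform partition. Set it to zero on the first interval at whose right end $\int_0^\cdot\hs\Psi^2\d s$ exceeds $\delta^2$, and on all later intervals. The result $\Psi'$ is elementary, satisfies $|\Psi'|_2\le\delta$, and agrees with $\Psi$ on $\{|\Psi|_2\le\delta\}$. Since
\begin{equation}\label{eq.unweight}
 P(B)\le\epsilon+E[\Phi\1_B]\qquad\text{for every event }B,
\end{equation}
inequality \eqref{eq.ito} for $\Psi'$ gives \eqref{eq.ut} for $\Psi$. As a single noise is an equicontinuous family, $I(\Psi)=\lim_mI(\Psi^{(m)})$ exists in probability for every noise and every integrand. Both inequalities and locality pass to this limit, and (a) follows.
\end{proof}

We also write $\int\Psi\d\Xi$ for $I(\Psi)$. Bounded operators commute with $I$. For a cylindrical L\'evy process and bounded predictable integrands, $I$ coincides with the integral of \cite{JR,BR}, by the bounded convergence theorem \cite[Cor.~3.5]{BCJR}.

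\begin{lemma}\label{le.fubini}
Let $\Psi(t,s)$ be jointly measurable, and let $\Psi(t,\cdot)$ be an integrand for each $t\in[0,1]$. Then $t\mapsto I(\Psi(t,\cdot))$ has a jointly measurable version. If $\iint\hs{\Psi}^2\d s\d t<\infty$ a.s., this version represents the integral of the integrand $\hat\Psi\colon s\mapsto\Psi(\cdot,s)\in L_2(U,L^2(0,1;H))$.
\end{lemma}

\begin{proof}
The processes $t\mapsto I(\Psi(t,\cdot)^{(m)})$ are jointly measurable and converge in probability for each $t$. Such a limit has a jointly measurable version \cite{SY}. The second assertion is evident for the elementary approximations $\hat\Psi^{(m)}$. Their sections at $t$ converge to $\Psi(t,\cdot)$ in the norm $|\cdot|_2$, in $P\otimes\mathrm dt$-measure. By \eqref{eq.ut}, the integrals of the sections converge in $P\otimes\mathrm dt$-measure, which identifies the limit.
\end{proof}

\begin{theorem}\label{th.integrals}
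Let $\Xi_n\to\Xi$, and let $\Psi_n$ and $\Psi$ be integrands for $\Xi_n$ and $\Xi$ respectively. If $|\Psi_n-\Psi|_2\to0$ in probability, then $\int\Psi_n\d\Xi_n\to\int\Psi\d\Xi$ in probability.
\end{theorem}

\begin{proof}
Fix $m$ and put $s_j=j2^{-m}$. Let $B_{n,j}$ and $B_j$ be the values of $T_m\Psi_n$ and $T_m\Psi$ on $[s_j,s_{j+1})$. They lie in a fixed finite-dimensional space, and $B_{n,j}\to B_j$ in probability. The process
\[
 \Psi_n'=\sum_j\1_{[\ce{s_j}_n,\ce{s_{j+1}}_n)}B_{n,j}
\]
is an elementary integrand for $\Xi_n$. Since $\Xi_nf_n\to\Xi f$ whenever $f_n\to f$, we have $\int\Psi_n'\d\Xi_n\to\int T_m\Psi\d\Xi$ in probability. Moreover, $|\Psi_n-\Psi_n'|_2$ converges in probability to $|\Psi-T_m\Psi|_2$, which tends to zero as $m\to\infty$. Inequality \eqref{eq.ut}, whose constant does not depend on $n$, completes the proof.
\end{proof}

We turn to the paths of stochastic convolutions. For a general semigroup, square integrability of the integrand does not give a maximal inequality even for Brownian motion; see Veraar and van Winden \cite{VW}. We therefore also use a uniform bound on the integrand. It will be important that this bound enters only to the first power.

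\begin{lemma}\label{le.maximal}
Let $R$ be an operator on $H$ with $\norm{R^k}\le M$ for $0\le k\le N$. Let $d_1,\dots,d_N$ be $H$-valued martingale differences for a filtration $(\mathcal G_j)$, with $E[\norm{d_j}^2\,|\,\mathcal G_{j-1}]\le\beta^2/N$. Then, with $c_M$ depending only on $M$,
\[
 E\Big[\max_{k\le N}\Big\lVert\sum_{j\le k}R^{k-j}d_j\Big\rVert^2\Big]\le c_M\,\beta\Big(\sum_{j=1}^NE\norm{d_j}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
(The use of minima of adjacent increments follows \cite{Bil}.) Adding zeros, and replacing $M$ by $M^2$ and $\beta$ by $\sqrt2\beta$, we may assume that $N$ is a power of two. For a dyadic block $J=\{a+1,\dots,b\}$ put
\[
 V(J)=\max_{k\in J,\ k\le l\le N}\Big\lVert\sum_{j=a+1}^kR^{l-j}d_j\Big\rVert,\qquad W(J)=\max_{b\le l\le N}\Big\lVert\sum_{j\in J}R^{l-j}d_j\Big\rVert.
\]
Write $E_J=E[\,\cdot\,|\,\mathcal G_a]$, $\sigma_J^2=E_J\sum_{j\in J}\norm{d_j}^2$ and $\beta_J^2=\beta^2|J|/N$, so that $\sigma_J\le\beta_J$. We have $W(J)\le V(J)$, and factoring out $R^{l-b}$ gives $E_J[W(J)^2]\le M^4\sigma_J^2$. Let $\lambda<\infty$ be the least constant such that $E_J[V(J)^2]\le\lambda^2\beta_J^2$ a.s.\ for all dyadic blocks $J$.

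If $J'$ and $J''$ are the left and right halves of $J$, then
\[
 V(J)\le V(J')\vee\big(W(J')+V(J'')\big)\le\big(V(J')\vee V(J'')\big)+\big(W(J')\wedge V(J'')\big).
\]
Iterating, we get $V(J)\le M\max_{j\in J}\norm{d_j}+\sum_{\ell\ge0}\Delta_\ell$. Here $\Delta_\ell$ is the maximum of $W(B')\wedge V(B'')$ over the dyadic blocks $B\subseteq J$ of length $2^{-\ell}|J|\ge2$. Conditioning at the midpoint of $B$ yields
\[
 E_J[\Delta_\ell^4]\le\sum_BE_J\big[W(B')^2V(B'')^2\big]\le2^{-\ell}M^4\lambda^2\beta_J^2\sigma_J^2.
\]
Since $\sum_\ell2^{-\ell/4}<7$, it follows that
\[
 \big(E_J[V(J)^2]\big)^{1/2}\le M\sigma_J+7M(\lambda\beta_J\sigma_J)^{1/2}.
\]
By minimality, $\lambda\le M+7M\sqrt\lambda$, and so $\lambda\le64M^2$. Substituting this bound gives $E_J[V(J)^2]\le57^2M^4\beta_J\sigma_J$. Now take $J=\{1,\dots,N\}$ and apply Jensen's inequality.
\end{proof}

A \emph{semigroup of mesh $h$} is a $C_0$-semigroup on $H$ if $h=0$, and a family $S(kh)=R^k$ of powers of a bounded operator if $h>0$. Its generator is denoted by $A$; for $h>0$ this means $A=(R-\mathrm{Id})/h$. For an integrand $\Psi$ we put
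\[
 (S*\Psi)(t)=\int_0^{\fl t}S(\fl t-\fl s)\Psi(s)\d\Xi(s).
\]

\begin{proposition}\label{pro.maximal}
Let $\Xi\in\mathcal N$ and its weight $\Phi$ be as constructed in Theorem~\ref{th.ito}. Let $S$ be a semigroup of the same mesh with $\norm{S(t)}\le M$ for $t\le1$. If $\hs\Psi\le b$, then $S*\Psi$ has a c\`adl\`ag version, and
\begin{equation}\label{eq.maximal}
 E\Big[\Phi\sup_{t\le1}\norm{(S*\Psi)(t)}^2\Big]\le C'\,b\,\big(E[\Phi\,|\Psi|_2^2]\big)^{1/2},
\end{equation}
where $C'$ depends only on $\mathcal N$, $\epsilon$ and $M$. If $\rho$ is a bounded admissible $U$-valued process, $v\in D(A)$ and $Z(t)=\int_0^{\fl t}\ip{\rho}{\cdot}\d\Xi$, then
\begin{equation}\label{eq.parts}
 \big(S*(\rho\otimes v)\big)(t)=Z(t)v+\int_0^{\fl t}Z(\ce s)\,S(\fl t-\ce s)Av\d s.
\end{equation}
\end{proposition}

\begin{proof}
Let $h>0$. Then \eqref{eq.parts} is summation by parts. For elementary $\Psi$, apply Lemma~\ref{le.maximal} under $Q$ to the differences $Rd_k$, with $d_k$ as in \eqref{eq.split} and $\beta=\sqrt c\,Mb$. The contribution of the means has squared norm at most $cM^2|\Psi|_2^2\le cM^2b|\Psi|_2$. This proves \eqref{eq.maximal} under $Q$, and multiplying by $E[\Phi]\le E[\Phi]^{1/2}$ gives the stated form. Fatou's lemma extends it to all bounded $\Psi$.

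Let $h=0$ and let $\Psi$ be elementary. At dyadic times, the convolutions formed with the $m$th discretisation and $R=S(2^{-m})$ converge in probability to $S*\Psi$. We truncate their maximum over finitely many dyadic times and use the weak convergence of the weights $\Phi_m$. This gives \eqref{eq.maximal} with the supremum over all dyadic times. Fatou's lemma again extends it to all bounded $\Psi$.

The process $L(\cdot)u$ has independent increments and is continuous in probability, so it has a c\`adl\`ag version. Hence $Z$ has one if $\rho$ is elementary. In this case \eqref{eq.parts} follows at dyadic times by passing to the limit from the discretisations, and at all times by continuity in probability. Choose the basis of $H$ inside $D(A)$. Then each $S*\Psi^{(m)}$ has a c\`adl\`ag version by \eqref{eq.parts}. By \eqref{eq.maximal} and \eqref{eq.unweight}, these versions converge uniformly in probability. This yields a c\`adl\`ag version of $S*\Psi$. The same approximation, applied to $S$ and to the identity semigroup, extends \eqref{eq.parts} to all bounded $\rho$.
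\end{proof}

For semigroups $S_n$ of mesh $h_n\to0$ and a $C_0$-semigroup $S$, we write $S_n\to S$ if
\[
 \lim_{n\to\infty}\sup_{t\le1}\norm{S_n(\fl t_n)y-S(t)y}=0\qquad\text{for every }y\in H.
\]
The $S_n$ are then uniformly bounded on $[0,1]$. Let $\mathcal D\subseteq D(A)$ be the dense subspace spanned by the vectors $v=\int_0^\delta S(r)y\d r$, where $y\in H$ and $0<\delta\le1$. For every $v\in\mathcal D$ there are $v_n\in D(A_n)$ such that
\begin{equation}\label{eq.core}
 v_n\to v\qquad\text{and}\qquad A_nv_n\to Av.
\end{equation}
Indeed, for a spanning vector take $v_n=\int_0^{\fl\delta_n}S_n(\fl r_n)y\d r$, for which $A_nv_n=S_n(\fl\delta_n)y-y$.

\begin{proposition}\label{pro.skorokhod}
In the setting of Theorem~\ref{th.integrals}, suppose that $\hs{\Psi_n}\le b$, $\hs\Psi\le b$ and $S_n\to S$. Then $S_n*\Psi_n\to S*\Psi$ in probability in the Skorokhod space $D([0,1];H)$.
\end{proposition}

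\begin{proof}
Choose an orthonormal basis $(v^i)$ of $H$ in $\mathcal D$, and vectors $v_n^i$ as in \eqref{eq.core}. Put $\rho_n^i=\Psi_n^*v^i$ and $\rho^i=\Psi^*v^i$, and let
\[
 \Psi_n^m=\sum_{i\le m}\rho_n^i\otimes v_n^i,\qquad\Psi^m=\sum_{i\le m}\rho^i\otimes v^i.
\]
For fixed $m$ we have $\hs{\Psi_n-\Psi_n^m}\le2b$ for large $n$, and $E|\Psi_n-\Psi_n^m|_2^2\to E|\Psi-\Psi^m|_2^2$. The last quantity vanishes as $m\to\infty$. By \eqref{eq.maximal} and \eqref{eq.unweight}, it suffices to show that $S_n*\Psi_n^m\to S*\Psi^m$ for fixed $m$.

Let $Z_n$ and $Z$ be the $\R^m$-valued integral processes of $(\rho_n^i)_{i\le m}$ and $(\rho^i)_{i\le m}$. By Theorem~\ref{th.integrals}, $Z_n(t)\to Z(t)$ in probability for each $t$. Let $\tau_n\le1$ be finitely valued stopping times for the filtrations of the $\Xi_n$, and let $\delta_n\downarrow0$. By locality, $Z_n((\tau_n+\delta_n)\wedge1)-Z_n(\tau_n)$ is the integral of an integrand whose norm $|\cdot|_2$ is at most $b(\delta_n+h_n)^{1/2}$. It tends to zero in probability by \eqref{eq.ut}. Thus $(Z_n)$ is tight by Aldous' criterion \cite{Al}. Every limit law of the pairs $(Z_n,Z)$ is carried by the diagonal, and so $Z_n\to Z$ in probability in $D([0,1];\R^m)$.

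Along a subsequence this convergence is almost sure. Then the $Z_n$ are pathwise bounded uniformly in $n$, and $Z_n(\ce s_n)\to Z(s)$ for almost all $s$. Apply \eqref{eq.parts} and sum over $i\le m$. The first terms converge in $D([0,1];H)$. By \eqref{eq.core} and dominated convergence, the integral terms converge uniformly to a continuous function. Hence the sums converge in $D([0,1];H)$.
\end{proof}

\section{Convergence of solutions}

For a noise and a semigroup of the same mesh $h$, consider the equation
\begin{equation}\label{eq.mild}
 X(t)=S(\fl t)x+\int_0^{\fl t}S(\fl t-\fl s)F(X(s))\d s+\int_0^{\fl t}S(\fl t-\fl s)G(X(s))\d\Xi(s).
\end{equation}
For $h=0$ this is the mild form of \eqref{eq.spde}. For $h>0$ it says that $X_k=X(kh)$ satisfies
\[
 X_0=x,\qquad X_k=R\big(X_{k-1}+hF(X_{k-1})\big)+RG(X_{k-1})\xi_k.
\]

\begin{definition}\label{de.solution}
A \emph{solution} is an admissible $H$-valued process $X$ with $|X|_2<\infty$ a.s.\ such that, for every $t\in[0,1]$, the integrals exist and the equation holds a.s. Uniqueness is understood up to modification.
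\end{definition}

Fix semigroups $S_n\to S$ of mesh $h_n\to0$. Let $X_n$ denote the solution for a noise $\Xi_n$ of mesh $h_n$, the semigroup $S_n$ and data $(x_n,F_n,G_n)$. We use the following assumptions.
\begin{enumerate}
\item[(A1)] $x_n\to x$ in $H$, and the maps $F_n\colon H\to H$ have a common Lipschitz constant and converge pointwise to $F$.
\item[(A2)] $G_n(y)$ and $G(y)$ are linear maps from a fixed dense subspace of $U$ to $H$. There is a non-increasing $K\in L^2(0,1)$ such that, for all $t\in\T_{h_n}\cap(0,1]$ and $y,z\in H$, the map $S_n(t)G_n(y)$ extends to a Hilbert--Schmidt operator and
\[
 \hs{S_n(t)G_n(y)}\le K(t)(1+\norm y),\qquad\hs{S_n(t)(G_n(y)-G_n(z))}\le K(t)\norm{y-z}.
\]
Moreover, $S_n(t_n)G_n(y_n)\to S(t)G(y)$ in $L_2(U,H)$ whenever $y_n\to y$ and the grid points $t_n\le1$ converge to $t>0$.
\item[(A3)] The maps $G_n\colon H\to L_2(U,H)$ have a common Lipschitz constant and converge pointwise to $G$.
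\end{enumerate}
Assumption (A3) corresponds to the setting of \cite{BCJR}, and it implies (A2) with a constant $K$. Under (A2) alone the limit need not have a c\`adl\`ag version \cite{BGIPPZ}. We therefore write $X_n\Rightarrow X$ if, for all $t_1,\dots,t_r\in[0,1]$, the vector $(X_n,X_n(t_1),\dots,X_n(t_r))$ converges in law to $(X,X(t_1),\dots,X(t_r))$ in $L^2(0,1;H)\times H^r$. Existence and uniqueness of the solutions under (A1) and (A2) will be proved along the way. Our main result is the following.

\begin{theorem}\label{th.main}
Let $\Xi_n$ be homogeneous noises of mesh $h_n\to0$, and let $S_n\to S$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $L_n(1)u$ converges in law for every $u\in U$.
\item $X_n(1)$ converges in law for all data satisfying {\rm(A1)} and {\rm(A3)}.
\item There is a cylindrical L\'evy process $L$ such that $X_n\Rightarrow X$ for all data satisfying {\rm(A1)} and {\rm(A2)}, where $X$ is the unique solution of \eqref{eq.spde}. Under {\rm(A3)} the solutions have c\`adl\`ag versions, which converge in law in $D([0,1];H)$.
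\end{enumerate}
In that case $L(1)u$ is the limit in law of $L_n(1)u$. If the noises are defined on one probability space and $L_n(t)u\to L(t)u$ in probability for all $t$ and $u$, then all convergences in {\rm(c)} hold in probability.
\end{theorem}

The theorem covers random walks $(h_n>0)$ and sequences of cylindrical L\'evy processes $(h_n=0)$. Every cylindrical L\'evy process occurs in (c), as the limit of its own discretisations. If the sequences $(L_n(1)u)$ are merely tight, then by Lemma~\ref{le.baire} statement (c) holds along one subsequence for all equations simultaneously.

For compact semigroups the Lipschitz conditions can be dropped, as in the Gaussian existence theorem of G\k{a}tarek and Go\l dys \cite{GG}.

\begin{theorem}\label{th.continuous}
Assume {\rm(a)} of Theorem~\ref{th.main}, with $h_n>0$. Suppose that $S(t)$ is compact and $S_n(t_n)\to S(t)$ in operator norm whenever $t_n\to t>0$. Let $x_n\to x$, and let $F_n=F$ be continuous and of linear growth. Let {\rm(A2)} hold with the Lipschitz bound replaced by continuity of $y\mapsto S_n(t)G_n(y)\in L_2(U,H)$. Then every subsequence has a further subsequence along which $X_n\Rightarrow X$, where $X$ solves \eqref{eq.spde} on some filtered probability space. If the solution is unique in law, the whole sequence converges.
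\end{theorem}

Both theorems are proved at the end of this section. We first treat noises that need not be homogeneous, in the larger class of Volterra equations
\begin{equation}\label{eq.volterra}
 X=\Lambda X,\qquad\text{where}\qquad(\Lambda Y)(t)=g(t)+\int_0^1\Gamma(t,s,Y(s))\d\Xi(s).
\end{equation}
Here $g\colon[0,1]\to H$ and $\Gamma\colon[0,1]^2\times H\to L_2(U,H)$ are Borel maps that depend on $t$ and $s$ only through $\fl t$ and $\fl s$, and $\Gamma(t,s,\cdot)=0$ for $s\ge\fl t$. Solutions are defined as in Definition~\ref{de.solution}. With a constant $a$ and a square integrable $K\colon[0,1]\to[0,\infty]$, we consider for $s<t$ the conditions
\begin{enumerate}
\item[(V1)] $\norm{g(t)}\le a$ for all $t$, and $\hs{\Gamma(t,s,y)}\le K(t-s)(1+\norm y)$;
\item[(V2)] $\hs{\Gamma(t,s,y)-\Gamma(t,s,z)}\le K(t-s)\norm{y-z}$.
\end{enumerate}
We say that data $(g_n,\Gamma_n)$ of mesh $h_n$ \emph{converge} to data $(g,\Gamma)$ of mesh $0$ if all of them satisfy (V1) with the same $a$ and $K$, if $g_n\to g$ pointwise, and if, for every $t$ and almost every $s$, $\Gamma_n(t,s,y_n)\to\Gamma(t,s,y)$ whenever $y_n\to y$. They are \emph{Lipschitz} if all of them also satisfy (V2) with this $K$.

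\begin{theorem}\label{th.volterra}
For noises $\Xi_n$ of mesh $h_n\to0$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\Xi_nf$ converges in law for every $f\in L^2(0,1;U)$.
\item There is a noise $\Xi$ of mesh $0$ such that the solutions of \eqref{eq.volterra} satisfy $X_n\Rightarrow X$ for all convergent Lipschitz data.
\end{enumerate}
If $\Xi_n\to\Xi$, then $|X_n-X|_2\to0$ and $X_n(t)\to X(t)$ in probability for every $t$.
\end{theorem}

The next example shows that, without homogeneity, convergence of the partial sums cannot replace (a).

\begin{example}\label{ex.haar}
Let $U=L^2(\R)$ and $h_n=1/n$. Let $e_{n,k}$ be the normalised Haar function on the interval of length $1/n$ centred at $(k-1)/n$. Put $\xi_{n,k}u=\gamma_k\ip{u}{e_{n,k}}$, with independent standard Gaussian variables $\gamma_k$. By Bessel's inequality and the density of Lipschitz functions, $\sum_k\ip{u}{e_{n,k}}^2\to0$ for every $u$. Hence $L_n(t)u\to0$ in probability, uniformly in $t$.

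On $H=U\oplus\R$ take the unitary group $S(t)(y,r)=(y(\cdot-t),r)$, and let $S_n$ be its restriction to the grid. Let $F=0$, $G(y,r)u=(0,\ip yu)$ and $x=(\1_{[0,3]},0)$. Then (A1) and (A3) hold. The $k$th step adds $\pm\gamma_k/(2\sqrt n)$ to the second component of $X_n$. At time $1$ this component is therefore Gaussian with variance $1/4$ for every $n$, although it vanishes in the equation without noise.
\end{example}

For the proofs, fix an equicontinuous family $\mathcal N$ containing the noises in question, and take the weights of Theorem~\ref{th.ito}; they depend on $\epsilon$. Choose $\lambda$ such that $C\int_0^1e^{-\lambda r}K(r)^2\d r\le\frac14$, and put
\[
 \norm Y_\epsilon=\sup_{t\le1}\big(e^{-\lambda t}E[\Phi\norm{Y(t)}^2]\big)^{1/2}.
\]
Since $P(\Phi=0)\le\epsilon$, a random variable $\zeta\ge0$ with $E[\Phi\zeta]<\infty$ for every $\epsilon$ is a.s.\ finite. So if $Y$ is admissible and $\norm Y_\epsilon<\infty$ for every $\epsilon$, then $|Y|_2<\infty$ a.s., and under (V1) the process $\Lambda Y$ is defined. It is admissible by Lemma~\ref{le.fubini}. Inequality \eqref{eq.ito} gives, under (V1) and (V2) respectively,
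\begin{equation}\label{eq.contraction}
 \norm{\Lambda Y}_\epsilon\le a+\tfrac12(1+\norm Y_\epsilon),\qquad\norm{\Lambda Y-\Lambda Y'}_\epsilon\le\tfrac12\norm{Y-Y'}_\epsilon.
\end{equation}

\begin{lemma}\label{le.picard}
Under {\rm(V1)} and {\rm(V2)}, equation \eqref{eq.volterra} has a unique solution $X$, and the iterates $X^j=\Lambda^j0$ satisfy
\begin{equation}\label{eq.picard}
 \norm{X-X^j}_\epsilon\le(2a+1)2^{-j}\qquad\text{for all }j\ge0\text{ and all }\epsilon.
\end{equation}
More generally, let $Y$ be admissible, with $|Y|_2<\infty$ a.s.\ and $\Lambda Y$ defined. Let $\tau$ be a random time with $\{t\le\tau\}\in\F_t$ for all $t$. If $Y(t)=(\Lambda Y)(t)$ a.s.\ on $\{t\le\tau\}$ for each $t$, then $Y(t)=X(t)$ a.s.\ on $\{t\le\tau\}$.
\end{lemma}

\begin{proof}
By \eqref{eq.contraction}, $\norm{X^{j+1}-X^j}_\epsilon\le(a+\frac12)2^{-j}$ for every $\epsilon$. Hence $X^j(t)$ converges a.s.\ for each $t$. The limit satisfies \eqref{eq.picard}, and it is a solution by \eqref{eq.contraction}.

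For $h>0$, the last assertion follows from locality by induction over the grid. For $h=0$, let $\sigma$ be the minimum of $\tau$ and $\inf\{t:\int_0^t\norm{X-Y}^2\d s>r\}$, and put $D(t)=E[\Phi\1_{\{t\le\sigma\}}\norm{X(t)-Y(t)}^2]$. Then $\int_0^1D\d t\le r$, and locality and \eqref{eq.ito} give
\[
 D(t)\le C\int_0^tK(t-s)^2D(s)\d s.
\]
Integrating against $e^{-\lambda t}$ shows that $D=0$ almost everywhere, and then the inequality shows that $D=0$ everywhere. Let $r\to\infty$ and $\epsilon\to0$. Uniqueness is the case $\tau=1$.
\end{proof}

The iterates are built from the noise by the approximations $\Psi^{(m)}$ and limits in probability. Consequently, the law of $X$ depends only on the data and on the law of the noise.

\begin{lemma}\label{le.lambda}
Let $\Xi_n\to\Xi$, and let $(g_n,\Gamma_n)$ converge to $(g,\Gamma)$. Let $Y_n$ and $Y$ be admissible for the respective noises. Suppose that $|Y_n-Y|_2\to0$ in probability, and that $\sup_n\norm{Y_n}_\epsilon<\infty$ for every $\epsilon$, where each norm is formed with the weight $\Phi_n$ of $\Xi_n$. Then $\Lambda Y$ is defined, and $\Lambda_nY_n\to\Lambda Y$ in probability, both in $L^2(0,1;H)$ and at every fixed time.
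\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that almost surely $Y_n\to Y$ in $L^2$ and almost everywhere. Put $\Psi_n(t,s)=\Gamma_n(t,s,Y_n(s))$, and define $\Psi$ in the same way. Then $\Psi_n(t,s)\to\Psi(t,s)$ for every $t$ and almost every $s$. The bounds $K(t-s)(1+\norm{Y_n(s)})$ converge in $L^2(\mathrm ds\d t)$ on $\{s<t\}$, so $\Psi_n\to\Psi$ in $L^2(\mathrm ds\d t)$ a.s. Theorem~\ref{th.integrals}, with $L^2(0,1;H)$ in place of $H$, shows that $\int\hat\Psi_n\d\Xi_n\to\int\hat\Psi\d\Xi$ in probability.

Now fix $t$. The same argument gives $\Psi_n(t,\cdot)\to\Psi(t,\cdot)$ in $L^2$ on the set $\{s<t:K(t-s)\le r\}$, for every $r$. The remaining part is controlled by
\[
 \zeta_n(r)=\int_0^t\1_{\{K(t-s)>r\}}K(t-s)^2\big(1+\norm{Y_n(s)}\big)^2\d s.
\]
For every $\epsilon$ we have $\sup_nE[\Phi_n\zeta_n(r)]\to0$ as $r\to\infty$. By \eqref{eq.unweight}, $\zeta_n(r)\to0$ in probability, uniformly in $n$. By Fatou's lemma the same holds with $Y$ in place of $Y_n$. Thus $\Psi(t,\cdot)$ is an integrand, and $|\Psi_n(t,\cdot)-\Psi(t,\cdot)|_2\to0$ in probability. Theorem~\ref{th.integrals} gives convergence at time $t$. Convergence in $L^2(0,1;H)$ follows from the first paragraph and Lemma~\ref{le.fubini}.
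\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.volterra}]
Let $\Xi_n\to\Xi$, and let the data be convergent and Lipschitz. By Lemma~\ref{le.lambda} and induction on $j$, the iterates $X_n^j$ converge to $X^j$ in probability, in $L^2(0,1;H)$ and at every fixed time. By \eqref{eq.picard} and \eqref{eq.unweight}, $X_n^j\to X_n$ as $j\to\infty$ in the same senses, uniformly in $n$, and also $X^j\to X$. This proves the last assertion. Under (a) we can pass to copies with $\Xi_n\to\Xi$ without changing the laws of the solutions. Hence (a) implies (b).

Assume (b). Let $f\in L^2(0,1;U)$ be Borel, let $v\in H$ be a unit vector, and put $g_n=0$ and
\[
 \Gamma_n(t,s,y)=\1_{\{s<\fl t_n\}}\,(\Pi_{h_n}f)(1-\fl t_n+\fl s_n)\otimes v.
\]
For $h_n>0$, this is the average of $f$ over a cell contained in the interval of radius $2h_n$ around $1-t+s$. So (V1) and (V2) hold with $K(r)=4f^*(1-r)+\norm{f(1-r)}$, where $f^*\in L^2$ is the Hardy--Littlewood maximal function of $\norm f$. By Lebesgue's differentiation theorem the data converge, with $\Gamma(t,s,y)=\1_{\{s<t\}}f(1-t+s)\otimes v$. Since $X_n(1)=(\Xi_nf)v$, statement (a) follows.
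\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
It is clear that (c) implies (b). Steps 1 and 2 show that (a) implies (c) and the supplementary statements, and Step 3 shows that (b) implies (a).

\textit{Step 1:} By Lemma~\ref{le.iid}, we can pass to copies with $\Xi_n\to\Xi$, where $\Xi$ is homogeneous and so corresponds to a cylindrical L\'evy process $L$. If $L_n(t)u\to L(t)u$ in probability for all $t$ and $u$, no copies are needed, since equicontinuity extends the convergence from step functions to $L^2(0,1;U)$. It suffices to prove convergence in probability when $\Xi_n\to\Xi$.

We absorb the drift into the noise. Replace $U$ by $U\oplus\R$, the noise by $(f,\alpha)\mapsto\Xi_nf+\int_0^1\alpha\d s$, and $G_n(y)$ by $(u,r)\mapsto G_n(y)u+rF_n(y)$. This preserves the convergence of the noises, and it preserves (A2) and (A3). We may therefore assume that $F_n=0$. Then \eqref{eq.mild} is the Volterra equation with
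\[
 g_n(t)=S_n(\fl t_n)x_n,\qquad\Gamma_n(t,s,y)=\1_{\{s<\fl t_n\}}S_n(\fl t_n-\fl s_n)G_n(y).
\]
If $s<\fl t_n$, then $\fl t_n-\fl s_n\ge(t-s)/2$. By (A2) these data are therefore convergent and Lipschitz, with the kernel $K(\cdot/2)$. Lemma~\ref{le.picard} gives existence and uniqueness, and Theorem~\ref{th.volterra} gives convergence in $L^2(0,1;H)$ and at fixed times.

\textit{Step 2:} Assume (A3), and regard the limit equation as the case $n=\infty$. For $r\in\N$, let $p_r$ be the metric projection of $H$ onto the ball of radius $r$, and let $X_{n}^{[r]}$ be the solution with $G_n\circ p_r$ in place of $G_n$. Then
\[
 X_n^{[r]}=g_n+S_n*\Psi_n^{[r]},\qquad\text{where }\Psi_n^{[r]}=G_n(p_rX_n^{[r]}).
\]
These integrands are bounded by a fixed multiple of $r$, and by Step 1 they converge in the norm $|\cdot|_2$ in probability as $n\to\infty$. By Propositions~\ref{pro.maximal} and~\ref{pro.skorokhod}, the $X_n^{[r]}$ have c\`adl\`ag versions, and $X_n^{[r]}\to X_\infty^{[r]}$ in probability in $D([0,1];H)$.

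The truncated data satisfy (V1) and (V2) with $a$ and $K$ independent of $r$. By \eqref{eq.picard} with $j=0$, the expectations $E[\Phi_n|\Psi_n^{[r]}|_2^2]$ are bounded in $n$ and $r$. Hence \eqref{eq.maximal} gives $E[\Phi_n\sup_t\norm{X_n^{[r]}(t)}^2]\le C''r$, with $C''$ independent of $n$ and $r$. By \eqref{eq.unweight},
\begin{equation}\label{eq.exit}
 P\Big(\sup_{t\le1}\norm{X_n^{[r]}(t)}>r\Big)\le\epsilon+C''/r.
\end{equation}
Let $\tau=\inf\{t:\norm{X_n^{[r]}(t)}>r\}$. By locality, $X_n^{[r]}$ satisfies the untruncated equation on $\{t\le\tau\}$. By Lemma~\ref{le.picard}, $X_n(t)=X_n^{[r]}(t)$ a.s.\ outside the event in \eqref{eq.exit}, for every $t$. As $\epsilon$ is arbitrary, the probability of that event tends to zero as $r\to\infty$, uniformly in $n$. Thus each $X_n$ has a c\`adl\`ag version, and $X_n\to X$ in probability in $D([0,1];H)$.

\textit{Step 3:} Assume (b) and fix $u\in U$. Take $0\ne v\in\mathcal D$ and $v_n$ as in \eqref{eq.core}, and put $w_n=S_n(h_n)v_n$. Then $w_n\to v$. For large $n$, define
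\[
 x_n=0,\qquad G_n(y)=u\otimes v_n,\qquad F_n(y)=-\norm{w_n}^{-2}\ip{y}{w_n}A_nv_n.
\]
These data satisfy (A1) and (A3), and the solution is $X_n(t)=(L_n(t)u)\,w_n$. For $h_n=0$ this is \eqref{eq.parts}. For $h_n>0$ it follows from the recursion, because $w_n+h_nF_n(w_n)=v_n$. So the convergence in law of $X_n(1)$ implies that of $L_n(1)u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.continuous}]
As in Step 1 above, we absorb the drift and obtain convergent Volterra data with kernel $K_1$. By induction over the grid, $\norm{X_n}_\epsilon$ is finite. The first inequality in \eqref{eq.contraction} then gives $\norm{X_n}_\epsilon\le2a+1$.

Let $\delta=1/m$ with $m\ge3$. Define $X_n^\delta=0$ on $[0,\delta)$, and
\[
 X_n^\delta(t)=S\big(t-(j-1)\delta\big)X_n\big((j-1)\delta\big)\qquad\text{for }t\in[j\delta,(j+1)\delta),\ 1\le j<m.
\]
This is the image of the vector $(X_n(j\delta))_j$, which is bounded in probability, under a fixed compact operator into $L^2(0,1;H)$. So $(X_n^\delta)_n$ is tight. For grid points $r\le t$ we have
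\[
 X_n(t)=S_n(\fl t_n-r)X_n(r)+\int_r^1\Gamma_n(t,s,X_n(s))\d\Xi_n(s).
\]
Take $r=\fl{(j-1)\delta}_n$, and use \eqref{eq.ito} and the norm convergence of the semigroups. This gives, with $C''$ independent of $\delta$,
\[
 \limsup_{n\to\infty}E\big[\Phi_n|X_n-X_n^\delta|_2^2\big]\le C''\Big(\delta+\int_0^{3\delta}K_1(s)^2\d s\Big).
\]
Together with \eqref{eq.unweight}, this shows that $(X_n)$ is tight in $L^2(0,1;H)$.

We repeat the Skorokhod representation in the proof of Lemma~\ref{le.baire}, with $X_n$ as an additional coordinate. Along a subsequence we obtain copies with $\Xi_nf\to\Xi f$ in probability and $|X_n-Y|_2\to0$ a.s. The copies still solve their equations, since $X_n$ is a measurable function of $\Xi_n$. Let $\F_t$ be generated by $\1_{[0,t)}Y$, the restriction of $\Xi$ to $[0,t)$ and the null sets. Independence of past and future passes to the limit, so $\Xi$ is a noise for this filtration. The process $t\mapsto\lim_kk\int_{t-1/k}^tY\d s$, set to zero where the limit does not exist, is an admissible representative of $Y$. By Lemma~\ref{le.lambda}, $X_n=\Lambda_nX_n$ converges to $X:=\Lambda Y$ in $L^2(0,1;H)$ and at every fixed time. Hence $X=Y$ almost everywhere, and $X=\Lambda X$.
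\end{proof}

\section{Scaling limits of the nonlinear heat equation}

Let $U=H=L^2(\R/\mathbb Z)$. We identify functions on $\mathbb Z/n\mathbb Z$ with functions that are constant on the arcs $[j/n,(j+1)/n)$, and write $P_n$ for the orthogonal projection onto them. For each $n\ge3$, let $\eta_{n,k,j}$, with $1\le k\le n^2$ and $j\in\mathbb Z/n\mathbb Z$, be i.i.d.\ real random variables with an arbitrary law. Let $\Sigma_n$ be the sum of these $n^3$ variables. Given $x\in H$ and $\sigma\colon\R\to\R$, put $X_{n,0}=P_nx$ and
\begin{equation}\label{eq.lattice}
 X_{n,k}(l)=\sum_jp(l-j)\Big(X_{n,k-1}(j)+n\,\sigma\big(X_{n,k-1}(j)\big)\eta_{n,k,j}\Big),
\end{equation}
where $p(0)=\frac12$, $p(\pm1)=\frac14$, and $p=0$ otherwise. Let $X_n(t)=X_{n,k}$ for $k\le n^2t<k+1$.

\begin{theorem}\label{th.heat}
\begin{enumerate}[\rm(a)]
\item Suppose that $\Sigma_n$ converges in law, and let $\vartheta$ be the L\'evy exponent of the limit. Let $L$ be the L\'evy white noise with symbol $u\mapsto\int\vartheta(u(y))\d y$. For every $x\in H$ and every Lipschitz $\sigma$ we have $X_n\Rightarrow X$, where $X$ is the unique solution of
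\[
 \partial_tX=\tfrac14\partial_y^2X+\sigma(X)\dot L,\qquad X(0)=x.
\]
If $\sigma$ is only continuous and of linear growth, the conclusion of Theorem~\ref{th.continuous} holds.
\item Conversely, fix one $x\in H$ and one Lipschitz $\sigma$ with $0<c_1\le\sigma\le c_2$. If $X_n(t)$ converges in law for every $t\in[0,1]$, then $\Sigma_n$ converges in law.
\end{enumerate}
\end{theorem}

For each equation as in (b), the scaling limits are therefore exactly the solutions driven by L\'evy white noises, and the domains of attraction are the classical ones of \cite{GK}. Part (a) includes centred variables with only two moments, Gaussian limits of variables with infinite variance, stable limits of every index and skewness, and Poisson limits.

\begin{proof}
(a): Equation \eqref{eq.lattice} is \eqref{eq.mild} with $h_n=n^{-2}$, $F=0$ and
\[
 R_nu=p*P_nu,\qquad G(w)u=\sigma(w)u\quad(u\in L^\infty),\qquad\xi_{n,k}u=\sum_j\eta_{n,k,j}(P_nu)(j).
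\]
Order the $\eta_{n,k,j}$ first by $j$ and then by $k$. They form a homogeneous real noise of mesh $n^{-3}$, with symbol $\vartheta_n(\theta)=n^3(E[e^{i\theta\eta_{n,1,0}}]-1)$. The variable $L_n(1)u$ is the value of this noise at $P_nu\in L^2(0,1)$. By Lemma~\ref{le.iid} and equicontinuity, $\vartheta_n\to\vartheta$ locally uniformly, and $L_n(1)u$ converges in law to $L(1)u$.

The operator $R_n$ vanishes on the kernel of $P_n$. On the complexified range of $P_n$ it has the orthonormal eigenfunctions $j\mapsto e^{2\pi imj/n}$, for $-n/2<m\le n/2$, with eigenvalues $\cos^2(\pi m/n)\le e^{-\pi^2m^2/n^2}$. The eigenfunctions have modulus one. Hence multiplication $M_w$ by $w\in L^2$ satisfies, for grid points $t>0$,
\[
 \hs{S_n(t)M_w}^2\le\norm w^2\sum_{m\in\mathbb Z}e^{-2\pi^2m^2t}\le(1+t^{-1/2})\norm w^2.
\]
For fixed $m$, the eigenfunctions converge uniformly to $e^{2\pi imy}$, and the eigenvalues of $S_n(\fl t_n)$ converge to $e^{-\pi^2m^2t}$ uniformly in $t\le1$. So $S_n\to S$, where $S$ is generated by $\frac14\partial_y^2$. Dominated convergence in $m$ shows that $S_n(t_n)M_{w_n}\to S(t)M_w$ in Hilbert--Schmidt norm whenever $w_n\to w$ in $L^2$ and $t_n\to t>0$. Theorems~\ref{th.main} and~\ref{th.continuous} now apply.

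(b): \textit{Step 1:} Let $v\in L^\infty$, let $t$ be a grid point, and put $v_n(s)=S_n(t-\fl s_n)v$. Since $R_n$ is self-adjoint, the increment of $\ip{X_n(s)}{v_n(s)}$ over the $k$th cell is $\sum_j\sigma(X_{n,k-1}(j))\,v_n((k-1)h_n)(j)\,\eta_{n,k,j}$. Its conditional characteristic function at $1$ is a product of $n$ factors of the form $1+n^{-3}\vartheta_n(\theta)$, with $|\theta|\le c_2\norm v_\infty$. Let $B$ be the supremum of $|\vartheta_n|$ over this range, and suppose that $B\le n^2$. Expanding the product to first order leaves an error of at most $B^2n^{-4}$. Summing over the cells, we obtain
\begin{equation}\label{eq.fourier}
 E\big[e^{i\ip{X_n(t)}{v}}\big]-e^{i\ip{P_nx}{S_n(t)v}}=\int_0^tE\Big[e^{i\ip{X_n(s)}{v_n(s)}}\int\vartheta_n\big(\sigma(X_n(s))v_n(s)\big)\d y\Big]\d s+r_n,
\end{equation}
where $|r_n|\le B^2n^{-2}$.

\textit{Step 2:} We show that $(\vartheta_n)$ is equicontinuous at $0$. Otherwise there are $\kappa>0$ and, along a subsequence, $\theta_n\downarrow0$ such that $\chi_n(\theta)=\vartheta_n(\theta_n\theta)$ satisfies $\sup_{|\theta|\le1}|\chi_n(\theta)|=\kappa$. By \eqref{eq.growth}, the $\chi_n$ are locally uniformly bounded. Apply \eqref{eq.fourier} with $t=1$ and the constant function $v=\theta_n\theta$. Each sequence $(X_n(s))$ is tight, so all the exponentials tend to $1$ in probability. Therefore
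\begin{equation}\label{eq.average}
 \lim_{n\to\infty}\int\chi_n(\theta z)\,\mu_n(\mathrm dz)=0\qquad\text{for every }\theta\in\R,
\end{equation}
where $\mu_n$ is the law of $\sigma(X_n(s)(y))$ under $P\otimes\mathrm ds\otimes\mathrm dy$, a probability measure on $[c_1,c_2]$.

Put $\zeta_n=\theta_n\eta_{n,1,0}$. Since $\operatorname{Re}\chi_n\le0$, for $z\in[c_1,c_2]$ we have
\[
 -\int_0^{1/c_1}\operatorname{Re}\chi_n(\theta z)\d\theta\ge-\frac1{c_2}\int_0^1\operatorname{Re}\chi_n(\theta)\d\theta=\frac{n^3}{c_2}E\Big[1-\frac{\sin\zeta_n}{\zeta_n}\Big].
\]
Integrating \eqref{eq.average} in $\theta$ thus gives $n^3E[\zeta_n^2\wedge1]\to0$. It follows that $\chi_n(\theta)=ib_n\theta+o(1)$ locally uniformly, where $b_n=n^3E[\sin\zeta_n]$. Now \eqref{eq.average} with $\theta=1$ gives $b_n\to0$, because $z\ge c_1$. Hence $\chi_n\to0$ uniformly on $[-1,1]$, a contradiction.

\textit{Step 3:} By Step 2, the characteristic functions $(1+n^{-3}\vartheta_n)^{n^3}$ are equicontinuous at $0$, so $(\Sigma_n)$ is tight. Take a subsequence that converges in law, let $\vartheta$ be the exponent of its limit, and let $X$ be the solution given by (a). Passing to the limit in \eqref{eq.fourier} yields
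\[
 E\big[e^{i\ip{X(t)}{v}}\big]-e^{i\ip{x}{S(t)v}}=\int_0^tE\Big[e^{i\ip{X(s)}{S(t-s)v}}\int\vartheta\big(\sigma(X(s))S(t-s)v\big)\d y\Big]\d s.
\]
By \eqref{eq.ut}, $X(s)\to x$ in probability as $s\downarrow0$. Choose $v=\theta/\sigma(x)$, divide by $t$ and let $t\downarrow0$. The right side tends to $e^{i\ip xv}\vartheta(\theta)$. By hypothesis, the left side does not depend on the subsequence. So neither does $\vartheta$, and $\Sigma_n$ converges in law.
\end{proof}

\end{document}
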